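\documentclass[11pt]{article}

\usepackage{cite,times}
\usepackage{color}
\usepackage{amsmath,amsthm,amssymb,mathtools}

\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\T}{\mathbb{T}^3}
\newcommand{\R}{\mathbb{R}^3}
\newcommand{\I}{\int_{\mathbb{T}^3}}
\newcommand{\shalf}{\tfrac{1}{2}}
\newcommand{\third}{\tfrac{1}{3}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\textbf{\large\color{blue}A pointwise proof of the Prodi-Serrin criterion for the\\ fractional three-dimensional Navier-Stokes equations}
\par\vspace{3mm}
Claude. Autonomous unpublished manuscript
\end{center}

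\begin{abstract}\noindent
On a periodic domain, with dissipation $\nu_{s}A^{s}\bu$ and $A=-\Delta$, a strong solution of the three-dimensional fractional Navier-Stokes equations cannot break down while $\int\|A^{s/2}\bu\|_{\infty}^{2s/(3s-1)}dt$ is finite. This criterion was stated by Boutros and Gibbon for $\third<s<1$ and $H^{2}$ initial data. We give a short proof over the whole of this range. The nonlinear term is bounded point by point, by comparing the velocity with its Taylor polynomial on one ball, and the bound is integrated with Plancherel's identity. No Littlewood-Paley theory, commutator estimate or Gagliardo-Nirenberg inequality is needed. The same estimate also supplies the local existence and smoothing of solutions.
\end{abstract}

\vspace{0.1cm}\noindent\textbf{Mathematics Subject Classification:} 35B65 (primary), 35B60, 35B45, 35Q35, 35R11 (secondary)

\section{\large\color{blue}The fractional Navier-Stokes equations and their regularity}

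Our subject is the system
\begin{equation}\label{nse}
\left(\partial_{t}+\bu\cdot\nabla\right)\bu+\nu_{s}A^{s}\bu=-\nabla P\,,\qquad \mbox{div}\,\bu=0\,,
\end{equation}
on a three-dimensional periodic box, where $\nu_{s}>0$ and $A^{s}$ multiplies the Fourier coefficient $\widehat{\bu}_{k}$ by $|\bk|^{2s}$. Global regularity holds for $s\geq\frac54$ (Lions \cite{JLL1969}), whereas Leray-Hopf solutions need not be unique for $s<\third$ (De Rosa \cite{Rosa2019}, following \cite{Colombo2018}). Boutros and Gibbon \cite{BG} have examined how the behaviour of solutions changes between these two values. Their first and leading result, which is the one treated here, is a criterion in the tradition of Prodi \cite{Prodi1959} and Serrin \cite{Serrin1962} for $\third<s<1$.
\par\smallskip\noindent
The argument of \cite{BG} bounds the nonlinear term by a commutator estimate involving $\|\nabla\bu\|_{\infty}$, and then applies Agmon's inequality and two fractional Gagliardo-Nirenberg inequalities. Closely related criteria had been found earlier in Besov spaces\,: see Fan and Ozawa \cite{FO1,FO2}, who use estimates of maximum principle type and Besov interpolation, and Zhang \cite{Zhang2016}, who treats the fractional Boussinesq system. We therefore make no claim on the criterion itself. Our purpose is to show that Taylor's formula can replace this machinery.

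\subsection{\small\color{blue}Notation and invariance properties}

After a change of units the box is $\T=(\mathbb{R}/2\pi\mathbb{Z})^{3}$, and fields on it are viewed as periodic fields on $\R$. For real $m\geq0$ we write
\begin{equation}
H_{m}\coloneqq\I|A^{m/2}\bu|^{2}dx\,,
\end{equation}
which is $H_{m,1}$ in \cite{BG} and equals $\|\nabla^{m}\bu\|_{2}^{2}$ when $m$ is an integer. Sobolev spaces carry a superscript. H\"older's inequality for the Fourier coefficients gives
\begin{equation}\label{convex}
H_{(1-\theta)a+\theta b}\leq H_{a}^{1-\theta}H_{b}^{\theta}\,,\qquad 0\leq\theta\leq1\,.
\end{equation}
Increments and, for $0<\alpha<1$, H\"older seminorms are denoted by
\begin{equation}
\delta\bu(\bxi;\bx)\coloneqq\bu(\bx+\bxi)-\bu(\bx)\,,\qquad
[\bu]_{\alpha}\coloneqq\sup_{\bx,\ \bxi\neq0}\frac{|\delta\bu(\bxi;\bx)|}{|\bxi|^{\alpha}}\,.
\end{equation}
For $\alpha>1-2s$ we put
\begin{equation}\label{pq}
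p\coloneqq\frac{1-\alpha}{2}\,,\qquad q\coloneqq\frac{2s}{2s+\alpha-1}\,,\qquad\text{so that}\qquad\frac{p}{s}+\frac1q=1\,.
\end{equation}
This $q$ makes $\int[\bu]_{\alpha}^{q}\,dt$ invariant under the symmetry $\bu\mapsto\lambda^{2s-1}\bu(\lambda\bx,\lambda^{2s}t)$ of \eqref{nse}. Positive constants $c$ depend only on $n$, $s$ and $\alpha$, and may differ between occurrences.

\subsection{\small\color{blue}Strong solutions}

\textbf{Definition\,:} A strong solution on $[0,T]$ is a distributional solution of \eqref{nse} with
\begin{equation*}
\bu\in L^{\infty}\left[(0,T)\,;H^{2}(\T)\right]\cap L^{2}\left[(0,T)\,;H^{2+s}(\T)\right].
\end{equation*}
It is strong on $[0,T)$ if it is strong on every shorter closed interval. It loses regularity at $T^{*}<\infty$ if it is strong on $[0,T^{*})$ but has no strong continuation beyond $T^{*}$.
\par\smallskip\noindent
We prove in \S\ref{local} that strong solutions exist locally and are smooth for $t>0$. Measuring regularity in a higher Sobolev norm would therefore give the same $T^{*}$.\footnote{For $s>\frac56$, solutions bounded in $H^{1}$ are also called strong in \cite{BG}. With $H^{2}$ data they agree with ours up to $T^{*}$, by Proposition \ref{lwp}(ii), so Theorem \ref{main} covers them too.}

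\subsection{\small\color{blue}Summary of results}

The result to be proved is Theorem 2 of \cite{BG}.
\begin{theorem}\label{main}
Let $\third<s<1$, and let $\bu$ be a strong solution on $[0,T)$, $T<\infty$, with divergence-free initial data $\bu_{0}\in H^{2}(\T)$. If
\begin{equation}\label{crit}
\int_{0}^{T}\|A^{s/2}\bu\|_{\infty}^{\frac{2s}{3s-1}}dt<\infty\,,
\end{equation}
then $\bu$ continues as a strong solution beyond $T$ and is $C^{\infty}$ on $\T\times(0,T]$. Equivalently, if regularity is lost at $T^{*}$, then the integral over $(0,T^{*})$ is infinite.
\end{theorem}\noindent
Three comments may be helpful. Firstly, the proof uses only the finiteness of $\int_{0}^{T}[\bu]_{s}^{2s/(3s-1)}dt$, which is a weaker hypothesis than \eqref{crit}. Secondly, the passage from the ladder inequality \eqref{ladder1} to Gronwall's inequality follows \cite{BG}. What differs is the derivation of \eqref{ladder1}. Thirdly, a different derivation is in fact required, because the inequality used for this purpose in \cite[Lemma 1]{BG} does not hold as stated. A counterexample is given in Appendix \ref{app}. The table lists the steps of our proof, none of which draws on a result of \cite{BG}.
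\begin{center}
\begin{tabular}{|c|c|c|}\hline
{\small Step} & \textbf{\small\color{blue}Content} & \textbf{\small\color{blue}Method}\\\hline\hline
{\footnotesize Lemma \ref{key}} & {\footnotesize Bound on the nonlinear term} & {\footnotesize Taylor's formula and Plancherel's identity}\\\hline
{\footnotesize Lemma \ref{ladder}} & {\footnotesize Ladder of Sobolev norms} & {\footnotesize Leibniz's rule and Young's inequality}\\\hline
{\footnotesize Lemma \ref{holder}} & {\footnotesize $[\bu]_{s}\leq c\,\|A^{s/2}\bu\|_{\infty}$} & {\footnotesize The heat kernel}\\\hline
{\footnotesize Proposition \ref{lwp}} & {\footnotesize Local well-posedness} & {\footnotesize Lemma \ref{ladder} with $\alpha=\shalf$}\\\hline
\end{tabular}
\end{center}
Lemma \ref{key} contains the whole difficulty, and the devices in its proof have a history. Optimising over a radius at each point is the method of Hedberg \cite{Hedberg}. It was applied to intermediate derivatives by Ka{\l}amajska \cite{Kal} and by Maz'ya and Shaposhnikova \cite{MS}. Square functions such as $G$ below go back to Stein \cite{Stein} and, with a polynomial subtracted, to Dorronsoro \cite{Dor}. Constantin and Vicol \cite{CV} have used a similar pointwise balance to obtain lower bounds on fractional dissipation. The lemma could also be deduced from refined Gagliardo-Nirenberg inequalities of the kind obtained with Littlewood-Paley theory in \cite{GMO,BM}.

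\section{\large\color{blue}Proof of Theorem \ref{main}}\label{proof}

After $n$ differentiations, each nonlinear term in the energy identity is a product of three derivatives of $\bu$, with orders between $1$ and $n$ that add up to $2n+1$. We estimate such products directly.
\begin{lemma}\label{key}
Let $0<\alpha<1$ and $p=\shalf(1-\alpha)$. For every smooth periodic $\bu$ and all integers $1\leq j\leq n$,
\begin{equation}\label{cubic}
\I|\nabla^{j}\bu|\,|\nabla^{n+1-j}\bu|\,|\nabla^{n}\bu|\,dx\leq c\,[\bu]_{\alpha}H_{n+p}\,.
\end{equation}
\end{lemma}
\begin{proof}
We may assume that $\bu$ is not constant. Write the increment as a Taylor polynomial $Q$ plus a remainder $R$, and measure the remainder by $G\geq0$\,:
\begin{equation*}
Q(\bxi;\bx)\coloneqq\sum_{l=1}^{n}\frac{(\bxi\cdot\nabla)^{l}\bu(\bx)}{l!}\,,\qquad
R\coloneqq\delta\bu-Q\,,\qquad
G(\bx)^{2}\coloneqq\int_{\R}\frac{|R(\bxi;\bx)|^{2}}{|\bxi|^{3+2(n+p)}}\,d\xi\,.
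\end{equation*}
The Fourier coefficients of $R(\bxi;\cdot)$ are $E(\bk\cdot\bxi)\widehat{\bu}_{k}$, where $E(z)=e^{iz}-\sum_{l=0}^{n}(iz)^{l}/l!$. Plancherel's identity, followed by a rotation and dilation of $\bxi$ for each $\bk\neq0$, gives
\begin{equation}\label{planch}
\I G^{2}dx=H_{n+p}\int_{\R}\frac{|E(\xi_{1})|^{2}}{|\bxi|^{3+2(n+p)}}\,d\xi=c\,H_{n+p}\,.
\end{equation}
The last integral converges because $|E(z)|\leq c\min(|z|^{n},|z|^{n+1})$ and $0<p<1$. The same bound for $R$ shows that $G$ is finite at every point.
\par\smallskip\noindent
Fix $\bx$ and $r>0$, and let $B$ be the unit ball. Polynomials of degree at most $n$ form a finite-dimensional space, so their derivatives at the origin are bounded by their $L^{2}(B)$-norm. Applying this to $\bet\mapsto Q(r\bet;\bx)$ and using $Q=\delta\bu-R$, we obtain for $1\leq l\leq n$
\begin{equation}\label{point}
r^{l}|\nabla^{l}\bu(\bx)|\leq c\,\|Q(r\,\cdot\,;\bx)\|_{L^{2}(B)}\leq c\left([\bu]_{\alpha}\,r^{\alpha}+G(\bx)\,r^{n+p}\right).
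\end{equation}
Here we have used $r^{-3}\int_{|\bxi|<r}|R|^{2}d\xi\leq r^{2(n+p)}G(\bx)^{2}$. If $G(\bx)=0$, letting $r\to\infty$ shows that all these derivatives vanish at $\bx$. Otherwise choose $r$ so that the two terms on the right of \eqref{point} are equal. Use the first term for $l=j$, and the second for $l=n+1-j$ and $l=n$. Since $\alpha+2(n+p)=2n+1$, the powers of $r$ cancel in the product, leaving
\begin{equation}\label{point2}
|\nabla^{j}\bu|\,|\nabla^{n+1-j}\bu|\,|\nabla^{n}\bu|\leq c\,[\bu]_{\alpha}\,G^{2}
\end{equation}
at every point. Integration and \eqref{planch} give \eqref{cubic}.
\end{proof}

\begin{lemma}\label{ladder}
Let $0<s<1$ and $\max(0,1-2s)<\alpha<1$, with $q$ as in \eqref{pq}. For every integer $n\geq1$, smooth solutions of \eqref{nse} satisfy
\begin{equation}\label{ladder2}
\frac{d}{dt}H_{n}+\nu_{s}H_{n+s}\leq c\,\nu_{s}^{1-q}\,[\bu]_{\alpha}^{q}\,H_{n}\,.
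\end{equation}
\end{lemma}
\begin{proof}
Apply $\nabla^{n}$ to \eqref{nse} and take the $L^{2}$ inner product with $\nabla^{n}\bu$. Incompressibility removes both the pressure and the term $(\bu\cdot\nabla)\nabla^{n}\bu$. Each remaining term in Leibniz's rule is bounded by the left side of \eqref{cubic} for some $1\leq j\leq n$. Hence
\begin{equation}\label{ladder1}
\shalf\frac{d}{dt}H_{n}+\nu_{s}H_{n+s}\leq c\,[\bu]_{\alpha}H_{n+p}\,.
\end{equation}
As $p<s$, inequality \eqref{convex} and Young's inequality bound the right side by
\begin{equation*}
c\,[\bu]_{\alpha}H_{n+s}^{p/s}H_{n}^{1/q}\leq\shalf\nu_{s}H_{n+s}+c\,\nu_{s}^{1-q}[\bu]_{\alpha}^{q}H_{n}\,.\qedhere
\end{equation*}
\end{proof}\noindent
The link with the norm in \eqref{crit} is a classical embedding, whose proof we include.
\begin{lemma}\label{holder}
For $0<s<1$ and smooth periodic $\bu$, we have $[\bu]_{s}\leq c\,\|A^{s/2}\bu\|_{\infty}$.
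\end{lemma}
\begin{proof}
Put $\bw=A^{s/2}\bu$. The formula $\Gamma(s/2)|\bk|^{-s}=\int_{0}^{\infty}e^{-\tau|\bk|^{2}}\tau^{s/2-1}d\tau$, applied to each mode $\bk\neq0$, gives $\Gamma(s/2)\,\delta\bu=\int_{0}^{\infty}\delta(e^{\tau\Delta}\bw)\,\tau^{s/2-1}d\tau$. The heat kernel on $\R$ has unit mass, and its gradient has $L^{1}$-norm $c\,\tau^{-1/2}$. Therefore
\begin{equation*}
|\delta\bu(\bxi;\bx)|\leq c\,\|\bw\|_{\infty}\int_{0}^{\infty}\min\left(1,|\bxi|\tau^{-1/2}\right)\tau^{s/2-1}d\tau=c\,\|\bw\|_{\infty}|\bxi|^{s}\,.\qedhere
\end{equation*}
\end{proof}
\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{lwp}(iii) below, $\bu$ is smooth for $0<t<T$. Since $s>\third$ we may take $\alpha=s$ in Lemma \ref{ladder}, and then $q=2s/(3s-1)$. Lemma \ref{holder} and Gronwall's inequality give, for $0<t_{0}\leq t<T$ and every integer $n\geq1$,
\begin{equation}\label{gron}
H_{n}(t)\leq H_{n}(t_{0})\exp\left\{c\,\nu_{s}^{-\frac{1-s}{3s-1}}\int_{0}^{T}\|A^{s/2}\bu\|_{\infty}^{\frac{2s}{3s-1}}dt'\right\}.
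\end{equation}
In particular $H_{2}$ is bounded on $[t_{0},T)$. By Proposition \ref{lwp}(i) the solution can be restarted from any time in this interval, for a duration $\tau$ that does not depend on the time chosen. Restarting at a time later than $T-\tau$ continues $\bu$ smoothly beyond $T$.
\end{proof}

\section{\large\color{blue}Local well-posedness of strong solutions}\label{local}

It remains to supply the local theory. The Galerkin argument is the usual one, and Lemma \ref{ladder} provides all the bounds that existence and smoothing require.
\begin{proposition}\label{lwp}
Let $\third<s<1$.
\begin{itemize}\itemsep 0mm
\item[(i)] For each $K>0$ there is a $\tau=\tau(K,s,\nu_{s})>0$ such that every divergence-free $\bu_{0}\in H^{2}(\T)$ with $H_{2}(0)\leq K$ gives a strong solution on $[0,\tau]$, which is smooth for $t>0$.
\item[(ii)] A strong solution $\bu$ on $[0,T]$ coincides with any solution $\bv\in L^{\infty}\left[(0,T)\,;H^{1}(\T)\right]$ that has the same initial data.
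\item[(iii)] Every strong solution on $[0,T]$ is smooth on $\T\times(0,T]$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Assume $\bu_{0}\neq0$, and let $P_{N}$ be the orthogonal projection onto divergence-free fields with modes $|\bk|\leq N$. The solutions of
\begin{equation*}
\partial_{t}\bu^{N}+\nu_{s}A^{s}\bu^{N}+P_{N}(\bu^{N}\cdot\nabla\bu^{N})=0\,,\qquad\bu^{N}(0)=P_{N}\bu_{0}\,,
\end{equation*}
obey $H_{0}\leq\mathcal{E}\coloneqq\|\bu_{0}\|_{2}^{2}$ and so exist for all time. They also obey \eqref{ladder2}, because $P_{N}$ commutes with derivatives and drops out of the inner product. Take $\alpha=\shalf$. The Morrey and Sobolev embeddings give $[\bu^{N}]_{1/2}\leq c\,\|\nabla\bu^{N}\|_{6}\leq c\,H_{2}^{1/2}$, so
\begin{equation*}
\frac{d}{dt}H_{2}+\nu_{s}H_{2+s}\leq c\,\nu_{s}^{1-q}H_{2}^{1+q/2}\,,\qquad q=\frac{4s}{4s-1}\,.
\end{equation*}
Thus $H_{2}\leq2K$ on an interval $[0,\tau]$ with $\tau=\tau(K,s,\nu_{s})$, and $\int_{0}^{\tau}H_{2+s}\,dt$ is bounded independently of $N$. On this interval the right side of \eqref{ladder2} is at most $C_{n}H_{n}$, with $C_{n}$ independent of $N$. Moreover $H_{n+s}\geq\mathcal{E}^{-s/n}H_{n}^{1+s/n}$ by \eqref{convex}. Consequently $y=e^{-C_{n}t}H_{n}$ satisfies $\dot{y}\leq-\nu_{s}\mathcal{E}^{-s/n}y^{1+s/n}$, whence
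\begin{equation*}
H_{n}(t)\leq\mathcal{E}\,e^{C_{n}t}\left(\frac{n}{s\nu_{s}t}\right)^{n/s},\qquad0<t\leq\tau\,.
\end{equation*}
Since $\bu^{N}$ is bounded in $H^{2}$ and $\partial_{t}\bu^{N}$ is bounded in $L^{2}$, the Arzel\`a-Ascoli theorem yields a subsequence that converges in $C\left([0,\tau]\,;H^{1}(\T)\right)$. The limit solves \eqref{nse} and inherits all of the above bounds. It is therefore strong, and smooth in space for $t>0$. Smoothness in time then follows from the equation.
\par\smallskip\noindent
(ii) The difference $\bw=\bv-\bu$ has zero mean and is bounded in $H^{1}$, while $\partial_{t}\bw$ is bounded in $H^{-1}$. We may thus test its equation with $\bw$. The embedding $H^{1/4}\subset L^{12/5}$ and \eqref{convex} give
\begin{equation*}
\shalf\frac{d}{dt}\|\bw\|_{2}^{2}+\nu_{s}\|A^{s/2}\bw\|_{2}^{2}\leq\|\nabla\bu\|_{6}\|\bw\|_{12/5}^{2}\leq c\,\|A\bu\|_{2}\,\|\bw\|_{2}^{2-\frac{1}{2s}}\|A^{s/2}\bw\|_{2}^{\frac{1}{2s}}\,.
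\end{equation*}
As $\frac{1}{2s}<2$, Young's and Gronwall's inequalities force $\bw=0$.
\par\smallskip\noindent
(iii) A strong solution has $\partial_{t}\bu$ bounded in $L^{2}$, so it is continuous in $L^{2}$. Its bound in $H^{2}$ therefore holds at every time. Apply (i) and (ii) starting from each time in $[0,T)$.
\end{proof}

\section{\large\color{blue}Summary and concluding remarks}

Theorem \ref{main} has been reduced to the pointwise inequality \eqref{point2}, which expresses the fact that a Taylor polynomial is the difference between an increment and a remainder. We close with three observations.
\begin{enumerate}
\item The value $s=\third$ has a simple origin. With $\alpha=s$, the nonlinear term in \eqref{ladder1} costs $p=\shalf(1-s)$ derivatives and the dissipation supplies $s$ of them. The second number exceeds the first exactly when $s>\third$.
\item The choice $\alpha=s$ is not essential. For $\third<s<1$, the same proof continues the solution whenever $\int_{0}^{T}[\bu]_{\alpha}^{q}\,dt<\infty$ for some $\max(0,1-2s)<\alpha<1$, with $q$ given by \eqref{pq}.
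\item In particular, a bound in $L_{t}^{\infty}C_{x}^{s}$ keeps a strong solution smooth when $s>\third$. This is the form of the criterion used in \cite[\S6]{BG} for the comparison with convex integration.
\end{enumerate}

\appendix
\section{\large\color{blue}Appendix\,: On an inequality involving $\|\nabla\bu\|_{\infty}$}\label{app}

This appendix plays no part in the proof. For $0<s<1$, $p=\shalf(1-s)$ and $n>2+\shalf s$, Lemma 1 of \cite{BG} asserts that
\begin{equation}\label{false}
\|\nabla\bu\|_{\infty}H_{n}\leq c\,\|A^{s/2}\bu\|_{\infty}H_{n+p}\,.
\end{equation}
Put $m=2(n+p-s)=2(n-s)+1-s$, so that $m>1$. For a positive integer $N$ let $J=\lceil N^{m/(m-1)}\rceil$, and consider the smooth divergence-free field $\bu=(0,0,f(x_{1}))$ with
\begin{equation*}
f(x_{1})=\frac{\sin Nx_{1}}{N^{s}}+\frac{1}{J}\sum_{k=J+1}^{2J}\frac{\sin kx_{1}}{k^{s}}\,.
\end{equation*}
Then $\|A^{s/2}\bu\|_{\infty}\leq2$ and $\|\nabla\bu\|_{\infty}\geq f'(0)\geq J^{1-s}$, while
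\begin{equation*}
H_{n}\geq c\,N^{2(n-s)}\,,\qquad H_{n+p}\leq c\left(N^{m}+J^{m-1}\right)\leq c\,N^{m}\,.
\end{equation*}
The ratio of the left side of \eqref{false} to the right side is thus at least $c\,(J/N)^{1-s}$, which is unbounded as $N\to\infty$. The failure occurs because $\|\nabla\bu\|_{\infty}$ and $H_{n}$ are carried by different scales. Lemma \ref{key} avoids this by keeping all three factors at the same point.

\end{document}
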